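\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essup}{\operatorname*{ess\,sup}}
\newcommand{\essosc}{\operatorname*{ess\,osc}}

\begin{document}
\title{A short proof of the continuity of the temperature\\ in multi-phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
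\maketitle

\begin{abstract}
Gianazza and Liao proved that bounded weak solutions of a multi-phase Stefan problem with diffusion of $p$-Laplacian type, $p\ge2$, are continuous, with a modulus given by a six-fold logarithm. We give a short, self-contained proof based on one energy inequality and one De Giorgi iteration. The proof never locates the jumps of the enthalpy, so it applies to every coercive maximal monotone graph on $\rr$. It needs no approximating solutions, and it yields a three-fold logarithm.
\end{abstract}

\section{Introduction}

When a material changes phase at several temperatures $0=e_0<e_1<\cdots$, its enthalpy is described by the graph
\begin{equation}\label{multi}
\beta(s)=s+\sum_{i}\nu_i\,\mathcal H(s-e_i),\qquad \nu_i>0,\quad e_{i+1}-e_i\ge d>0 .
\end{equation}
Here $\mathcal H$ is the Heaviside graph, with $\mathcal H(0)=[0,1]$, and the sum may be finite or infinite. The temperature $u$ then satisfies
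\begin{equation}\label{eq}
\partial_t\beta(u)-\dvg\A(x,t,u,Du)\ni0\quad\text{weakly in }E_T:=E\times(0,T],
\end{equation}
where $E\subset\rr^N$ is open and $N\ge1$. The model diffusion is $\A=|Du|^{p-2}Du$.

The main theorem of Gianazza and Liao \cite{GL1} states that bounded solutions are continuous, with an explicit modulus. The purpose of this note is to give a simpler proof of it.

\subsection{Statement of the results}

Let $p\ge2$. We assume that $\A$ is a Carath\'eodory function and that, for some $C_o,C_1>0$,
\begin{equation}\label{structure}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad |\A(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
\end{equation}
Of the enthalpy we only use that it is a maximal monotone graph, defined on all of $\rr$, such that
\begin{equation}\label{coercive}
w_1-w_2\ge s_1-s_2\quad\text{whenever } s_1>s_2,\ w_1\in\beta(s_1),\ w_2\in\beta(s_2).
\end{equation}
Thus $\beta^{-1}$ is a non-decreasing, $1$-Lipschitz function. For a bounded solution $u$ we set
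\[
M:=\|u\|_{\infty,E_T},\qquad \Lambda_o:=\max\beta(M)-\min\beta(-M).
\]
The graph \eqref{multi} satisfies \eqref{coercive}, and for it $\Lambda_o=2M+\sum_{e_i\le M}\nu_i$.

Let $\Gamma$ be the parabolic boundary of $E_T$. For a compact set $\mathcal K\subset E_T$, let $\dist_p(\mathcal K;\Gamma)$ be the infimum of $|x-y|+|t-s|^{1/p}$ over $(x,t)\in\mathcal K$ and $(y,s)\in\Gamma$. The $k$-fold iterated logarithm is written $\ln^{(k)}$.

\begin{theorem}\label{main}
Assume \eqref{structure} with $p\ge2$ and \eqref{coercive}, and fix $c\in(0,1)$ with $\ln^{(3)}(1/c)\ge1$. Every bounded weak solution $u$ to \eqref{eq} has a continuous representative. For every compact $\mathcal K\subset E_T$ and all $(x_1,t_1),(x_2,t_2)\in\mathcal K$, it satisfies
\[
|u(x_1,t_1)-u(x_2,t_2)|\le C\Big(\ln^{(3)}\frac{R}{cr}\Big)^{-\sigma},\qquad \sigma=\frac1{6(N+2)},
\]
whenever $0<r:=|x_1-x_2|+|t_1-t_2|^{1/p}<R:=\dist_p(\mathcal K;\Gamma)$. The constant $C$ depends only on $N,p,C_o,C_1,M,\Lambda_o$ and $c$.
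\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{GL1} is this statement for the graph \eqref{multi}, with $\ln^{(6)}$ in place of $\ln^{(3)}$ and with $\sigma$ depending on all the data. It follows from Theorem~\ref{main} on choosing $c$ with $\ln^{(6)}(1/c)=1$. As in \cite{GL1}, the constants remain bounded as $p\downarrow2$. We do not claim that the modulus is optimal.
\end{remark}

\subsection{Novelty and significance}

For one jump and $p=2$, continuity is due to Caffarelli and Evans \cite{CE}, DiBenedetto \cite{DB82}, Sacks \cite{Sa} and Ziemer \cite{Zi}. Urbano \cite{Ur} treated $p>2$, and quantitative moduli for one jump are found in \cite{BKU,GLU}. DiBenedetto and Vespri \cite{DV} allowed general coercive graphs for $p=2$, with the restriction $\A=Du$ when $N\ge3$. Gianazza and Vespri \cite{GV} allowed measurable coefficients and finitely many jumps.

The work closest to ours is \cite{GL1}, where the case of a general graph is described as open. Its sequel \cite{GL2} admits infinite slopes at the transition temperatures. A third part \cite{GL3} concerns general graphs. As we recall it, it requires $p\ge N$, but we have not been able to consult it and claim no priority over it.

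The proof in \cite{GL1} regularizes $\beta$ and then uses a local clustering lemma, four De Giorgi type lemmas and a measure shrinking lemma. It distinguishes whether $\inf u$ is close to a jump, and if it is, which of two terms dominates the energy. In two places it calls on the regularity theory of the parabolic $p$-Laplacian. Here one De Giorgi type lemma suffices and the other steps just listed disappear. The only outside results needed are the Poincar\'e and Gagliardo--Nirenberg inequalities and Lebesgue's differentiation theorem.

Several ingredients are borrowed. The convexity argument in Proposition~\ref{energy} is that of Alt and Luckhaus \cite{AL}, and testing with negative powers goes back to Moser \cite{Mo}. Lemma~\ref{persist} is DiBenedetto's logarithmic argument \cite[Chapter~III]{DB}, used in the same way in \cite[\S~3.1]{GL1}. Lemma~\ref{poincare} is a case of the inequalities of Boas and Straube \cite{BS}. An alternative posed on time slices, and a version of Lemma~\ref{first} with a different proof, appear in \cite{GLU}, where the case $p=2$ of that lemma is attributed to Liao. All of these are proved below.

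To our knowledge, the new points are the free exponent $\theta$ in Lemma~\ref{DG} and the argument of \S\S~\ref{S:II}--\ref{S:III}.

\subsection{Definition of solution}

We use the definition of \cite{GL1}. A function $u\in L^\infty_{\rm loc}(0,T;L^2_{\rm loc}(E))\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(E))$ is a weak super-solution if, for each compact $K\subset E$ and each $[t_1,t_2]\subset(0,T]$, some measurable selection $v\in\beta(u)$ satisfies
\[
\int_K v\varphi\dx\Big|_{t_1}^{t_2}+\iint_{K\times(t_1,t_2)}\big[-v\,\partial_t\varphi+\A(x,t,u,Du)\cdot D\varphi\big]\dx\dt\ge0
\]
for all non-negative $\varphi\in W^{1,2}_{\rm loc}(0,T;L^2(K))\cap L^p_{\rm loc}(0,T;W^{1,p}_0(K))$. Sub-solutions satisfy the reverse inequality, possibly with another selection, and a weak solution is both.

In \cite{GL1} it is also assumed that $u$ is a locally uniform limit of solutions to regularized equations. We do not need this assumption.

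\subsection{Structure of the proof}

Normalize $u$ so that $0\le u\le1$ in a long cylinder. If $[u\ge\frac12]$ is very small on one time slice, then $u$ stays away from $1$ on a later slice (\S~\ref{S:I}).

Otherwise $[u\ge\frac12]$ has a definite measure on almost every slice. A negative power of $u+\delta$ then produces a dissipative differential inequality (\S~\ref{S:II}). Used twice, this inequality bounds the measure of $[u<\delta]$ by a small power of $\delta$ on almost every late slice (\S~\ref{S:III}). The usual De Giorgi lemma for \eqref{eq} asks for a large power of $\delta$. Lemma~\ref{DG} shows that any positive power is enough when the bound holds slice by slice. Hence $u$ stays away from $0$ on some slice.

In both cases Lemma~\ref{persist} carries the pointwise bound to the top of the cylinder, and \S~\ref{S:mod} iterates the resulting reduction of oscillation.

\section{Preliminary tools}

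We write $B_r$ for the ball of radius $r$ about the origin. Space integrals are over $B_1$ unless another domain is shown. The letter $\gamma\ge1$ denotes constants that depend only on $N,p,C_o,C_1$.

\subsection{Energy estimates}

Let $\Lambda\ge1$ and let $I$ be a bounded open interval. We write $u\in\cS_\Lambda(I)$ if $u\in L^p(I;W^{1,p}(B_1))$ and the following two conditions hold.
\begin{itemize}
\item $u=\phi(v)$, where $v\colon B_1\times I\to[0,\Lambda]$ is measurable and $\phi\colon[0,\Lambda]\to[0,1]$ is non-decreasing, $1$-Lipschitz and onto.
\item There is a measurable field $\A$ with $\A\cdot Du\ge C_o|Du|^p$ and $|\A|\le C_1|Du|^{p-1}$, such that
\[
\iint_{B_1\times I}\big[-v\,\partial_t\varphi+\A\cdot D\varphi\big]\dx\dt\ge0
\]
for all non-negative $\varphi\in W^{1,2}(I;L^2(B_1))\cap L^p(I;W_0^{1,p}(B_1))$ that vanish near the ends of $I$.
\end{itemize}
These are the rescaled super-solutions, as we check in \S~\ref{S:mod}. We call a time \emph{regular} if it is a Lebesgue point of $t\mapsto v(\cdot,t)\in L^1(B_1)$. Almost every time is regular.

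\begin{proposition}\label{energy}
Let $u\in\cS_\Lambda(I)$. Let $\psi\colon[0,1]\to[0,\infty)$ be Lipschitz and non-increasing, and set $\Psi(w):=\int_w^\Lambda\psi(\phi(s))\ds$. Then
\begin{equation}\label{Psi}
\int_{\phi(w)}^1\psi(s)\ds\le\Psi(w)\le\Lambda\,\psi(\phi(w))\qquad\text{for }w\in[0,\Lambda].
\end{equation}
Moreover, if $\zeta=\zeta(x)\in[0,1]$ is Lipschitz and vanishes on $\partial B_1$, then
\begin{equation}\label{chain}
\frac{\rm d}{{\rm d}t}\int\Psi(v)\zeta^p\dx\le\int\A\cdot D\big(\psi(u)\zeta^p\big)\dx
\end{equation}
in the sense of distributions on $I$.
\end{proposition}

\begin{proof}
The bounds \eqref{Psi} follow from $0\le\phi'\le1$ and the monotonicity of $\psi$. Since $\Psi$ is convex and $\Psi'(v)=-\psi(u)$, we have
\[
\Psi(v(t))-\Psi(v(t-h))\le-\psi(u(t))\,\big[v(t)-v(t-h)\big].
\]
Let $0\le\vartheta\in C_0^\infty(I)$ and $\varphi=\vartheta\zeta^p\psi(u)$. For small $h>0$, the average $\varphi_h(t)=\frac1h\int_t^{t+h}\varphi(s)\ds$ is an admissible test function. Hence
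\[
\iint\vartheta\zeta^p\,\frac{\Psi(v(t))-\Psi(v(t-h))}{h}\dx\dt\le\iint v\,\partial_t\varphi_h\dx\dt\le\iint\A\cdot D\varphi_h\dx\dt .
\]
As $h\to0$, the left side tends to $-\iint\vartheta'\zeta^p\Psi(v)\dx\dt$, and $D\varphi_h\to D\varphi$ in $L^p$.
\end{proof}

Because $\Psi$ is Lipschitz, \eqref{chain} can be integrated between any two regular times. We use two choices of $\psi$. In each, we estimate the right side of \eqref{chain} by the bounds on $\A$ and Young's inequality.

For $\psi(s)=(k-s)_+$ with $k\in(0,1]$, write $\cE(t):=\int\Psi(v)\zeta^p\dx$. Then
\begin{gather}
\cE'+\frac{C_o}2\int|D(k-u)_+|^p\zeta^p\dx\le\gamma\int(k-u)_+^p|D\zeta|^p\dx,\label{E1}\\
\frac12\int(k-u)_+^2\zeta^p\dx\le\cE(t)\le\Lambda k\,\big|[u(\cdot,t)<k]\cap[\zeta>0]\big|.\label{E2}
\end{gather}

For $\psi(s)=(s+\delta)^{1-p-a}$ with $\delta\in(0,1]$ and $a\in[0,1]$, write $\Psi_\delta$ for $\Psi$ and $\cF_\delta(t):=\int\Psi_\delta(v)\zeta^p\dx$. Then
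\begin{equation}\label{F1}
\cF_\delta'+\frac{C_o}2\int(u+\delta)^{-p-a}|Du|^p\zeta^p\dx\le\gamma\int(u+\delta)^{-a}|D\zeta|^p\dx.
\end{equation}

\subsection{A De Giorgi type lemma}

We recall the Gagliardo--Nirenberg inequality \cite[Chapter~I]{DB}:
\begin{equation}\label{GN}
\int|g|^{p+\frac{2p}N}\dx\le\gamma\int|Dg|^p\dx\,\Big(\int g^2\dx\Big)^{\frac pN}\qquad\text{for }g\in W_0^{1,p}(B_1).
\end{equation}
It follows from the $W^{1,1}$ Sobolev inequality for $|g|^{p+2(p-1)/N}$ and H\"older's inequality, so its constant stays bounded as $p\downarrow2$.

\begin{lemma}\label{DG}
There is $\gamma_o>1$, depending only on $N,p,C_o,C_1$, with the following property. Let $u\in\cS_\Lambda(I)$, $k,\theta\in(0,1]$, $r\in[\frac18,1]$ and $J=(t_1,t_1+\tau)\subset I$. Put $\lambda:=1+\Lambda k^{1-p}/\tau$. Suppose that
\[
\big|[u(\cdot,t)<k]\cap B_r\big|\le y\quad\text{for a.e. }t\in J,
\]
where
\begin{equation}\label{small}
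\lambda^{\frac Np}\,(\lambda k^{p-2}\tau)^\theta\,y\le\gamma_o^{-1/\theta}.
\end{equation}
Then $u\ge k/2$ a.e.\ in $B_{r/2}\times(t_1+\frac\tau2,t_1+\tau)$.

If $t_1$ is regular and $u(\cdot,t_1)\ge k$ in $B_r$, one may take $\lambda=1$ instead, and the conclusion holds in $B_{r/2}\times J$.
\end{lemma}

\begin{proof}
Let $k_n=\frac k2(1+2^{-n})$ and $r_n=\frac r2(1+2^{-n})$. For the first assertion let $J_n=(t_1+\frac\tau2(1-2^{-n}),t_1+\tau)$, and for the second let $J_n=J$. Set
\[
Z_n:=k^{p-2}\,\big|[u<k_n]\cap(B_{r_n}\times J_n)\big|,\qquad\text{so that}\quad Z_0\le k^{p-2}\tau y .
\]
Take $\zeta$ equal to $1$ in $B_{r_{n+1}}$ and to $0$ outside $B_{r_n}$, with $|D\zeta|\le\gamma2^n$. Let $\cE$ be the energy at the level $k_n$.

In the first case, $J_n\setminus J_{n+1}$ has length $2^{-n-2}\tau$. By \eqref{E2} it contains a regular time $s$ with
\[
\cE(s)\le\Lambda k\cdot2^{n+2}\tau^{-1}k^{2-p}Z_n\le2^{n+2}\lambda k^2Z_n .
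\]
In the second case we take $s=t_1$, where $\cE(s)=0$. Integrating \eqref{E1} from $s$, we find for $g:=(k_n-u)_+\zeta^{p/2}$ that
\[
\essup_{J_{n+1}}\int g^2\dx+\int_{J_{n+1}}\!\int|Dg|^p\dx\dt\le\gamma2^{np}\lambda k^2Z_n .
\]
We also have $\int g^2\dx\le k^2y$ for a.e.\ $t\in J$. A geometric mean of the two bounds gives
\[
\essup_{J_{n+1}}\int g^2\dx\le\gamma2^{np}k^2\,y^{1-\theta}(\lambda Z_n)^\theta .
\]
Now integrate \eqref{GN} over $J_{n+1}$, and use that $g\ge2^{-n-2}k$ on the set measured by $Z_{n+1}$. The powers of $k$ cancel, and we obtain
\[
Z_{n+1}\le b^{\,n+1}\lambda\big[y^{1-\theta}(\lambda Z_n)^\theta\big]^{\frac pN}Z_n
\]
for some $b=b(N,p,C_o,C_1)>1$.

Put $\mu:=b^{-N/(p\theta)}$ and define $\gamma_o$ by $\gamma_o^{p/N}=b^{1+N/p}$. If $Z_n\le\mu^nZ_0$, then by \eqref{small}
\[
Z_{n+1}\le b\,\big[\lambda^{\frac Np}(\lambda k^{p-2}\tau)^\theta y\big]^{\frac pN}Z_n\le b^{1-\frac1\theta}\mu Z_n\le\mu^{n+1}Z_0 .
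\]
By induction $Z_n\to0$, which proves both assertions.
\end{proof}

\subsection{Consequence of the logarithmic estimate}

A lower bound on one slice persists for any length of time.

\begin{lemma}\label{persist}
Let $u\in\cS_\Lambda(I)$, $k\in(0,1]$ and $J=(t_1,t_1+\tau)\subset I$. Suppose that $t_1$ is regular and $u(\cdot,t_1)\ge k$ in $B_{1/4}$. If $S\ge\max\{\tau,\Lambda k^{1-p}\}$, then
\[
u\ge\exp(-\gamma S^2)\quad\text{a.e. in }B_{1/16}\times J.
\]
\end{lemma}

\begin{proof}
Use \eqref{F1} with $a=0$, $\zeta=(1-4|x|)_+$ and $0<\delta<k$. It gives $\cF_\delta'\le\gamma$, while $\cF_\delta(t_1)\le\gamma\Lambda k^{1-p}$ by \eqref{Psi}. Thus $\cF_\delta\le\gamma S$ a.e.\ in $J$. Where $u<\delta$, \eqref{Psi} gives
\[
\Psi_\delta(v)\ge\int_\delta^1(2s)^{1-p}\ds\ge2^{1-p}\ln\frac1\delta .
\]
Therefore
\[
\big|[u(\cdot,t)<\delta]\cap B_{1/8}\big|\le y:=\frac{\gamma S}{\ln(1/\delta)}\quad\text{for a.e. }t\in J.
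\]
Choose $\delta=\exp(-\gamma\gamma_oS^2)$, so that $\delta<1/S\le k$ and $\tau y\le1/\gamma_o$. The second part of Lemma~\ref{DG}, at the level $\delta$ and with $\theta=1$, yields $u\ge\delta/2$ in $B_{1/16}\times J$.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

The useful feature of the next inequality is that no weight appears on its left side.

\begin{lemma}\label{poincare}
Let $\zeta=1-|x|$ and $\alpha\in(0,1]$. If $f\in W^{1,p}(B_1)$ and $|f|\le2$ on a set $G\subset B_1$ with $|G|\ge\alpha$, then
\[
\int|f|^p\dx\le\frac\gamma\alpha\int|Df|^p\zeta^p\dx+\gamma .
\]
\end{lemma}

\begin{proof}
Let $r=1-\frac1{2(N+1)}$, let $\bar f$ be the mean of $f$ over $B_r$, and put $g=f-\bar f$. Since $\dvg(\zeta x)=(N+1)\zeta-1$, an integration by parts gives
\begin{align*}
\int|g|^p\dx&=(N+1)\int|g|^p\zeta\dx+\int\zeta x\cdot D|g|^p\dx\\
&\le\frac12\int|g|^p\dx+(N+1)\int_{B_r}|g|^p\dx+p\int|g|^{p-1}|Df|\zeta\dx .
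\end{align*}
Poincar\'e's inequality in $B_r$ and Young's inequality yield $\int|g|^p\dx\le\gamma\int|Df|^p\zeta^p\dx$. Averaging $|\bar f|\le|g|+2$ over $G$ gives $|\bar f|^p\le\gamma\alpha^{-1}\int|g|^p\dx+\gamma$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The theorem will follow by iterating the next statement, in which $\sigma=\frac1{6(N+2)}$.

\begin{proposition}\label{osc}
For every $\Lambda\ge1$ there is $S$ with $2<S\le\exp(\gamma\Lambda^{1/\sigma})$ such that, whenever $u$ and $1-u$ both belong to $\cS_\Lambda((-S,0))$,
\[
\essosc_{B_{1/16}\times(-1,0)}u\le1-\eta,\qquad\text{where }\eta:=\exp(-\gamma S^2).
\]
\end{proposition}

\subsection{Reduction of oscillation near the supremum}\label{S:I}

The following lemma will be applied to $1-u$. It also fixes the number $\alpha$.

\begin{lemma}\label{first}
There is $c_o\in(0,1)$, depending only on $N,p,C_o,C_1$, such that the following holds with $\alpha:=c_o^{N+1}\Lambda^{-N-2}$. Let $u\in\cS_\Lambda(I)$, let $t_o$ be regular, and let $(t_o,t_o+1)\subset I$. If
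\[
\big|[u(\cdot,t_o)<\tfrac12]\cap B_1\big|\le\alpha,
\]
then $u\ge\frac18$ a.e.\ in $B_{1/4}\times J'$ for some open interval $J'\subset(t_o,t_o+1)$.
\end{lemma}

\begin{proof}
Let $m=N+1$, $\tau=c_o/\Lambda$ and $J=(t_o,t_o+\tau)$, so that $\Lambda\alpha=\tau^m$. Use \eqref{E1} with $k=\frac12$ and $\zeta=(1-|x|)^m$. Since $|D\zeta|=m\zeta^{1-1/m}$ and $p\ge2$, H\"older's inequality and \eqref{E2} give
\[
\cE'\le\gamma\int\big[(k-u)_+^2\zeta^p\big]^{1-\frac1m}\dx\le\gamma\,\cE^{1-\frac1m},\qquad \cE(t_o)\le\tau^m .
\]
Hence $Y:=\essup_J\cE$ satisfies $Y\le\tau^m+\gamma\tau Y^{1-1/m}$, and Young's inequality yields $Y\le\gamma\tau^m$. By \eqref{E2},
\[
\big|[u(\cdot,t)<\tfrac14]\cap B_{1/2}\big|\le y:=\gamma\tau^{N+1}\quad\text{for a.e. }t\in J .
\]
Apply Lemma~\ref{DG} at the level $\frac14$, with $r=\frac12$ and $\theta=1$. Here $\lambda\le\gamma\Lambda/\tau$, so the left side of \eqref{small} is at most
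\[
\gamma(\Lambda/\tau)^{\frac N2}\Lambda\tau^{N+1}=\gamma c_o^{\frac N2+1}.
\]
This is less than $1/\gamma_o$ if $c_o$ is small enough.
\end{proof}

\subsection{Reduction of oscillation near the infimum: Part I}\label{S:II}

In this subsection and the next we assume that $u\in\cS_\Lambda(I)$ and
\begin{equation}\label{second}
\big|[u(\cdot,t)\ge\tfrac12]\cap B_1\big|\ge\alpha\quad\text{for a.e. }t\in I .
\end{equation}
We form $\cF_\delta$ with $\zeta=1-|x|$ and with the exponent $a:=c_1\alpha$. The constant $c_1\in(0,1)$ depends only on $N,p,C_o,C_1$ and is chosen in the next proof. Note that $\Lambda\le1/a\le\gamma\Lambda^{N+2}$.

\begin{lemma}\label{decay}
Let $\delta\in(0,1]$, $L>0$ and $s\ge\inf I$. Suppose that
\[
\cF_\delta(t)\le L\int(u+\delta)^{-a}\dx\quad\text{for a.e. }t\in I\text{ with }t>s.
\]
Then $\cF_\delta(t)\le\gamma L$ for a.e.\ $t\in I$ with $t>s+\Lambda\delta^{-p}$.
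\end{lemma}

\begin{proof}
In terms of $f=(u+\delta)^{-a/p}$, inequality \eqref{F1} reads
\[
\cF_\delta'+\frac{C_o}2\Big(\frac pa\Big)^p\int|Df|^p\zeta^p\dx\le\gamma\int f^p\dx .
\]
We have $f\le2$ where $u\ge\frac12$, so by \eqref{second} Lemma~\ref{poincare} applies on almost every slice. Since $(p/a)^p\ge1/(c_1\alpha)$, we can fix $c_1$ so small that the gradient term is at least $(\gamma+1)\int f^p\dx$ minus a constant depending only on $N,p,C_o,C_1$. Thus
\[
\cF_\delta'+\int(u+\delta)^{-a}\dx\le\gamma .
\]
By hypothesis, $\cF_\delta'+\cF_\delta/L\le\gamma$ for $t>s$. Also $\cF_\delta\le|B_1|\Lambda\delta^{-p}$ by \eqref{Psi}. Integrating, and using $e^{-x}\le1/x$, we obtain
\[
\cF_\delta(t)\le\gamma L+|B_1|\Lambda\delta^{-p}e^{-(t-s)/L}\le\gamma L+|B_1|L\,\frac{\Lambda\delta^{-p}}{t-s}.\qedhere
\]
\end{proof}

\subsection{Reduction of oscillation near the infimum: Part II}\label{S:III}

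\begin{lemma}\label{positive}
There is $\delta\in(0,\frac14]$, depending only on $\Lambda,N,p,C_o,C_1$ and satisfying $\ln(1/\delta)\le\gamma\Lambda^{1/\sigma}$, with the following property. If \eqref{second} holds on $I=(s,s+3\tau)$, where $\tau:=\Lambda\delta^{-p}$, then
\[
u\ge\delta/2\quad\text{a.e. in }B_{1/4}\times(s+\tfrac52\tau,s+3\tau).
\]
\end{lemma}

\begin{proof}
Let $\xi\in(0,\frac14]$, to be chosen in Step 3, and set
\[
q:=\frac{p+1}a,\qquad\bar\delta:=\xi^{q},\qquad\delta:=\bar\delta^{\,q}.
\]
Then $\delta<\bar\delta<\xi$, $\delta^a=\bar\delta^{p+1}$ and $\bar\delta^a=\xi^{p+1}$. Fix $w\in[0,\Lambda]$ with $\phi(w)=\delta$.

\smallskip
\emph{Step 1. Little enthalpy is missing below the level $w$.}
By \eqref{Psi}, $\Psi_\delta(v)\le\Lambda\delta^{1-p}(u+\delta)^{-a}$. Lemma~\ref{decay} therefore gives $\cF_\delta(t)\le\gamma\Lambda\delta^{1-p}$ for a.e.\ $t>s+\tau$. The definition of $\Psi_\delta$ shows that $\Psi_\delta(v)\ge(2\delta)^{1-p-a}(w-v)_+$. Hence
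\begin{equation}\label{ice}
\int(w-v)_+\zeta^p\dx\le\gamma\Lambda\delta^a\le\gamma\Lambda\bar\delta^{p}\quad\text{for a.e. }t>s+\tau .
\end{equation}

\emph{Step 2. The set $[u<\delta]$ is small on almost every late slice.}
Let $P:=\Psi_{\bar\delta}(w)$. This number depends on $\phi$, but it will cancel. By \eqref{Psi},
\begin{equation}\label{P}
P\ge\int_{\bar\delta}^{2\bar\delta}(z+\bar\delta)^{1-p-a}\,{\rm d}z\ge3^{-p}\bar\delta^{-a}=3^{-p}\xi^{-p-1}.
\end{equation}
Where $u\ge\xi$, \eqref{Psi} gives $\Psi_{\bar\delta}(v)\le\Lambda\xi^{-p}$. Where $u<\xi$, we use that $\Psi_{\bar\delta}$ is decreasing with Lipschitz constant at most $\bar\delta^{-p}$. Together these give
\[
\Psi_{\bar\delta}(v)\le\bar\delta^{-p}(w-v)_++P\chi_{[u<\xi]}+\Lambda\xi^{-p}.
\]
Multiply by $\zeta^p$ and integrate. By \eqref{ice} and \eqref{P}, the first and last terms contribute at most $\gamma\Lambda\xi^{-p}\le\gamma\Lambda\xi^aP$. Moreover,
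\[
\chi_{[u<\xi]}\le2\xi^a(u+\bar\delta)^{-a}\qquad\text{and}\qquad1\le2(u+\bar\delta)^{-a}.
\]
It follows that
\[
\cF_{\bar\delta}(t)\le\gamma\Lambda\xi^aP\int(u+\bar\delta)^{-a}\dx\quad\text{for a.e. }t>s+\tau .
\]
Since $\Lambda\bar\delta^{-p}\le\tau$, a second use of Lemma~\ref{decay} gives $\cF_{\bar\delta}(t)\le\gamma\Lambda\xi^aP$ for a.e.\ $t>s+2\tau$. Where $u<\delta$ we have $v<w$, and so $\Psi_{\bar\delta}(v)\ge P$. Dividing by $P$, we arrive at
\[
\big|[u(\cdot,t)<\delta]\cap B_{1/2}\big|\le y:=\gamma\Lambda\xi^a\quad\text{for a.e. }t\in J:=(s+2\tau,s+3\tau).
\]

\emph{Step 3. The pointwise bound.}
Apply Lemma~\ref{DG} on $J$ with $k=\delta$, $r=\frac12$ and $\theta=a/(4q^2)$. Then $\lambda=1+\delta\le2$ and
\[
(\lambda\delta^{p-2}\tau)^\theta\le2\Lambda\delta^{-2\theta}=2\Lambda\xi^{-a/2}.
\]
Condition \eqref{small} thus follows from
\[
\gamma\Lambda^2\xi^{a/2}\le\gamma_o^{-1/\theta}.
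\]
Because $1/\theta\le\gamma a^{-3}$ and $\Lambda\le1/a$, this holds if $\ln(1/\xi)=\gamma a^{-4}$ with $\gamma$ large enough. With that choice, $\ln(1/\delta)=q^2\ln(1/\xi)\le\gamma a^{-6}\le\gamma\Lambda^{6(N+2)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{osc}]
Take $\delta$ and $\tau$ from Lemma~\ref{positive}, and let $S:=2^{p+1}\tau$. Then
\[
\max\big\{3\tau+2,\ \Lambda(\delta/2)^{1-p}\big\}\le S\le\exp(\gamma\Lambda^{1/\sigma}).
\]
If \eqref{second} holds on $(-S,-2)$, apply Lemma~\ref{positive} to $u$ with $s=-S$. If not, it fails on a set of times of positive measure, and Lemma~\ref{first} applies to $1-u$ at some regular $t_o\in(-S,-2)$.

In either case, one of the functions $u$ and $1-u$ is at least $\delta/2$ in $B_{1/4}$ at one of its regular times $t_1\in(-S,-1)$. By Lemma~\ref{persist}, that function is at least $\exp(-\gamma S^2)$ a.e.\ in $B_{1/16}\times(t_1,0)$.
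\end{proof}

\subsection{Derivation of the modulus of continuity}\label{S:mod}

Let $u$ be as in Theorem~\ref{main}. From now on $C$ denotes constants with the dependence stated there. Fix $(x_o,t_o)\in\mathcal K$ and write
\[
Q_\rho:=B_\rho(x_o)\times(t_o-\rho^p,t_o),\qquad0<\rho\le R/2 .
\]
The closures of these cylinders lie in $E_T$. Let $\varepsilon\in(0,1]$, put $\Lambda:=\max\{1,\Lambda_o/\varepsilon\}$, and take $S$ and $\eta$ from Proposition~\ref{osc}.

Suppose that $\omega:=\essosc_{Q_\rho}u\ge\varepsilon$, and let $\mu^-$ be the essential infimum of $u$ in $Q_\rho$. Define $\bar\rho$ by $\bar\rho^{\,p}=\varepsilon^{p-2}\rho^p/S$. The change of variables
\[
(x,t)\mapsto\big(x_o+\bar\rho x,\ t_o+\omega^{2-p}\bar\rho^{\,p}t\big)
\]
maps $B_1\times(-S,0)$ into $Q_\rho$. Let $v$ be the selection for which $u$ is a super-solution. In the new variables, set
\[
\tilde u=\frac{u-\mu^-}\omega,\qquad\tilde v=\frac{v-\min\beta(\mu^-)}\omega,\qquad\tilde\A=\Big(\frac{\bar\rho}\omega\Big)^{p-1}\A .
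\]
Then $0\le\tilde v\le\Lambda_o/\omega\le\Lambda$ and $\tilde u=\phi(\tilde v)$, where
\[
\phi(w)=\min\Big\{1,\ \frac{\beta^{-1}\big(\min\beta(\mu^-)+\omega w\big)-\mu^-}\omega\Big\}.
\]
This function is non-decreasing and $1$-Lipschitz, with $\phi(0)=0$ and $\phi(\Lambda)=1$. The field $\tilde\A$ has the structure constants $C_o,C_1$. Hence $\tilde u\in\cS_\Lambda((-S,0))$. The same reasoning applies to $-u$, which is a super-solution for the graph $s\mapsto-\beta(-s)$, and shows that $1-\tilde u\in\cS_\Lambda((-S,0))$.

Since $\omega\le2M$, Proposition~\ref{osc} gives
\[
\essosc_{Q_{\kappa\rho}}u\le(1-\eta)\,\omega,\qquad\text{where}\quad\kappa:=\frac1{16}\Big(\frac{\varepsilon^{p-2}}{(1+2M)^{p-2}S}\Big)^{\frac1p}.
\]
The numbers $\kappa$ and $\eta$ depend on $\varepsilon$ but not on $\rho$. By iteration,
\[
\essosc_{Q_{\kappa^nR/2}}u\le\max\big\{\varepsilon,\ 2M(1-\eta)^n\big\}\qquad\text{for all }n\ge0.
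\]
The right side equals $\varepsilon$ when $n=\lceil\eta^{-1}\ln(2+2M/\varepsilon)\rceil$. For this $n$, the bounds in Proposition~\ref{osc} give
\[
\ln(2\kappa^{-n})\le\exp\exp\big(C\varepsilon^{-1/\sigma}\big).
\]
Thus $\essosc_{Q_\rho}u\le\varepsilon$ as soon as $\ln^{(3)}(R/\rho)\ge C\varepsilon^{-1/\sigma}$. As $\varepsilon\in(0,1]$ is arbitrary,
\begin{equation}\label{final}
\essosc_{Q_\rho}u\le C\Big(\ln^{(3)}\frac R\rho\Big)^{-\sigma}\qquad\text{for }0<\rho\le R/C .
\end{equation}

Every point of $E_T$ can serve as the vertex $(x_o,t_o)$. By \eqref{final}, the means of $u$ over $Q_\rho$ converge at every vertex as $\rho\to0$. By Lebesgue's theorem the limit agrees with $u$ a.e., and we take it as our representative.

Finally, let $(x_1,t_1),(x_2,t_2)\in\mathcal K$ with $t_1\le t_2$. The cylinder $Q_{2r}$ with vertex $(x_2,t_2)$ contains all sufficiently small cylinders with vertex at either point. If $2r\le R/C$, the estimate of the theorem therefore follows from \eqref{final} with $\rho=2r$. Otherwise it follows from $|u|\le M$, after enlarging $C$. This proves Theorem~\ref{main}.\qed

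\end{document}
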